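# The Jordan form of descent operators on free and cofree Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang found the eigenvalues and multiplicities of descent operators on graded connected Hopf algebras, and proved diagonalisability in the commutative and cocommutative cases. We determine the complete Jordan form of a generic descent operator, and of the antipode, on every free and cofree Hopf algebra. The answer is a one-parameter deformation of Pang's multiplicity formula. For arbitrary graded connected Hopf algebras we give a sharp bound on the Jordan blocks. We also confirm a prediction of Aguiar and Lauve about signed permutations. The main step is a hard Lefschetz theorem for a Lie bialgebra built from two-coloured trees.

## 1. Results

All Hopf algebras are real, graded and connected, with finite-dimensional components. Fix $n\ge1$. For a composition $\alpha$ of $n$, let $m\Delta_\alpha$ be the convolution product of the projections onto $H_{\alpha_1},H_{\alpha_2},\dots$. A *descent operator* is
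$$T_w=\sum_\alpha w_\alpha\,m\Delta_\alpha:H_n\to H_n,\qquad w_\alpha\in\mathbb R.$$
Pang's operator $m\Delta_P$ is the case $w_\alpha=P(\alpha)/\binom n\alpha$, where $P$ is a probability distribution. The transition matrix of its Markov chain has the same Jordan form as $m\Delta_P$. The choice $w_\alpha=\binom a{\ell(\alpha)}$ gives the Adams operator $\Psi_a$, and $\Psi_{-1}$ is the antipode $S$.

For a partition $\lambda$ of $n$, let $\beta_\lambda^\alpha$ count the ways to distribute the labelled parts of $\lambda$ into boxes with totals $\alpha_1,\alpha_2,\dots$. Put $\beta_\lambda(w)=\sum_\alpha w_\alpha\beta^\alpha_\lambda$. Define $b_i$ by $\sum_n\dim H_n\,t^n=\prod_i(1-t^i)^{-b_i}$.

### Previous results

**Theorem (Pang [P]).** *Let $w\ge0$. The eigenvalues of $T_w$ are the $\beta_\lambda(w)$. The multiplicity contributed by $\lambda$ is the coefficient of $x_\lambda=x_{\lambda_1}x_{\lambda_2}\cdots$ in $\prod_i(1-x_i)^{-b_i}$. If $H$ is commutative or cocommutative, then $T_w$ is diagonalisable.*

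Without commutativity or cocommutativity, the following is known.

- Aguiar and Lauve [AL] found the characteristic polynomial of $\Psi_a$. They showed that the nilpotency order $d_n$ of $S^2-1$ on $H_n$ is at most $n$, and at most $n-1$ for the Malvenuto–Reutenauer algebra $\mathbf{FQSym}$ when $n\ge2$. Their computations suggested that $d_n=n$ for signed permutations.
- Grinberg [G1] extended the bound $n-1$ to all $H$ with $S^2=1$ on $H_2$. In [G2] he gave a composition rule for descent operators and an algorithm for checking identities among them.
- Li and Zhou [LZ] triangularised the Adams operators simultaneously. They noted that $\Psi_2$ is not diagonalisable on $\mathbf{FQSym}_3$.

None of these results determines the Jordan form, and I know of no earlier result that does.

### New results

Call $H$ *bifree* if $H$ and its graded dual are free algebras. Examples are the Hopf algebras of permutations, planar binary trees, parking functions and set compositions (see [F]), and of coloured permutations [NT]. Foissy [F] showed that a bifree Hopf algebra is determined by its Hilbert series.

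Put $[s]=v^{s-1}+v^{s-3}+\dots+v^{1-s}$. Let $J(T,\beta)$ be the sum of $[s]$ over the sizes $s$ of the Jordan blocks of $T$ with eigenvalue $\beta$. The $[s]$ are linearly independent, so $J$ determines the Jordan form.

Define Laurent polynomials $b_i(v)=\sum_kb_{i,k}v^k$ recursively by
$$b_{i,k}=b_{i,-k}=[t^iv^{k+1}]\prod_{r<i}\prod_j(1-t^rv^{j+1})^{b_{r,j}}\quad(k\ge1),\qquad b_i(1)=b_i.\tag{1}$$
Then define $\chi_\lambda(v)$ by
$$\sum_\lambda\chi_\lambda(v)\,x_\lambda=\prod_{i,k}(1-x_iv^k)^{-b_{i,k}}.\tag{2}$$
At $v=1$, this is Pang's generating function.

**Theorem 1.** *Let $H$ be bifree.*

**(a)** *There is a nonzero homogeneous polynomial $f$ such that, whenever $f(w)\ne0$, the $\beta_\lambda(w)$ are distinct and*
$$J(T_w,\beta_\lambda(w))=\chi_\lambda(v)\qquad\text{for all }\lambda\vdash n.$$
*In particular, this holds for $m\Delta_P$ for almost every $P$.*

**(b)** *For every $w\ge0$, the Jordan form is dominated by this one. Precisely, if $\sum_{\lambda:\beta_\lambda(w)=\beta}\chi_\lambda=\sum_sa_s[s]$, then $(T_w-\beta)^j$ has rank at most $\sum_sa_s\max(s-j,0)$ on the generalised $\beta$-eigenspace.*

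**(c)** *For the antipode ($a=-1$), and for all but finitely many real $a$,*
$$J(\Psi_a,\beta)=\sum_{\lambda\vdash n:\ a^{\ell(\lambda)}=\beta}\chi_\lambda(v).$$
*Moreover $J(\Psi_a,a)=b_n(v)$ for every $a\notin\{0,\pm1\}$.*

**Theorem 2.** *Let $H$ be arbitrary and $w\ge0$. Every Jordan block of $T_w$ with eigenvalue $\beta$ has size at most*
$$n+1-\min\{\ell(\lambda):\beta_\lambda(w)=\beta\}.$$
*If $H$ is bifree, $\dim H_1\ge2$ and $f(w)\neq0$, then this bound is attained at every $\beta_\lambda(w)$.*

**Corollary 3.** *Let $H$ be bifree. If $\dim H_1\ge2$, then $d_n=n$. If $\dim H_1=1$ and $\dim H_2\ge2$, then $d_n=n-1$ for $n\ge2$.*

The first case covers signed permutations, as Aguiar and Lauve predicted. The second covers $\mathbf{FQSym}$ and the Loday–Ronco algebra.

**Example.** For $\mathbf{FQSym}$, which underlies Pang's to-do list chains, (1) gives $b_1(v)=b_2(v)=[1]$ and
$$b_3(v)=[2]+2[1],\qquad b_4(v)=[3]+2[2]+10[1],\qquad b_5(v)=[4]+3[3]+12[2]+55[1].$$
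So in degree 4 we have $J(S,-1)=[3]+2[2]+11[1]$ and $J(S,1)=[2]+4[1]$. Genericity cannot be dropped from (a), since the top-to-random operator on $\mathbf{FQSym}$ is diagonalisable [P, §4.2].

**Plan.** We construct a Lie bialgebra on which "cobracket, then bracket" satisfies hard Lefschetz (§3). We quantise it (§4) and show that $H$ is a retract of the result (§5). A second-order perturbation argument finishes the proof (§6). The two substantial external inputs, from [AHL] and [EK], are stated where they are used.

## 2. Linear algebra

Let $M=\bigoplus_{k\in\mathbb Z}M^k$ be finite-dimensional. We call $k$ the *weight* and $\sum_k\dim M^k\,v^k$ the *character*. A map has weight $j$ if it raises weights by $j$.

An operator $L$ of weight 2 is *Lefschetz* if $L^k:M^{-k}\to M^k$ is bijective for all $k\ge0$. Equivalently, $L$ is the raising operator of an $\mathfrak{sl}_2$-action with these weights. The property passes to direct summands. It also passes to tensor, symmetric and exterior products, where $L$ acts by the Leibniz rule. A vector $y\in M^{-k}$, $k\ge0$, is *$L$-primitive* if $L^{k+1}y=0$.

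Suppose the weights lie in $\{-d,-d+2,\dots,d\}$, and $B$ is a nondegenerate symmetric form that pairs $M^k$ only with $M^{-k}$. A self-adjoint Lefschetz operator $L$ *polarises* $M$, at level $d$, if
$$(-1)^{(d-k)/2}B(y,L^ky)>0$$
for every nonzero $L$-primitive $y\in M^{-k}$. It is standard that tensor products of polarised spaces are polarised, with the levels added.

### The perverse filtration

Let $D$ be any operator of weight 2. Decompose $M$ into *strings* $\langle y,Dy,\dots,D^ry\rangle$ with $y$ homogeneous. The *centre* of a string is its mean weight. Let $\mathcal P_c$ be the sum of the strings of centre at most $c$, and put $\mathrm{Gr}_c=\mathcal P_c/\mathcal P_{c-1}$.

A nonzero $D$-linear map of weight $j$ from a string with extreme weights $a\le b$ to one with extreme weights $a'\le b'$ forces $a'\le a+j$ and $b'\le b+j$. Hence
$$\text{a $D$-linear map of weight $j$ sends $\mathcal P_c$ into $\mathcal P_{c+j}$.}\tag{3}$$
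In particular $\mathcal P$ does not depend on the decomposition. By the Clebsch–Gordan rule, $\mathcal P$ on a tensor product is the tensor product filtration. Dualising a string negates its centre. So if $D$ is self-adjoint, then $B$ induces a perfect pairing of $\mathrm{Gr}_c$ with $\mathrm{Gr}_{-c}$.

For $r\ge0$, put
$$X_r=\bigoplus_c\{y\in\mathrm{Gr}_c\text{ of weight }c-r:\ D^{r+1}y=0\}.$$
We grade $X_r$ by $c$ and give it the form $B_r(x,y)=B(x,D^ry)$. The spaces $X_r$ generate $\mathrm{Gr}\,M$ under $D$.

Call $(M,B,E,D)$ *positive* if $E$ and $D$ are commuting self-adjoint operators of weight 2 and $E+sD$ polarises $M$ for all $s\ge0$.

**Theorem A (Amini–Huh–Larson [AHL, Theorems 1.7 and 1.9]).** *Let $(M,B,E,D)$ be positive. For the grading by $c$, the induced operator $E:\mathrm{Gr}_c\to\mathrm{Gr}_{c+2}$ is Lefschetz on $\mathrm{Gr}\,M$ and on each $X_r$. The form $B_r(y,E^ky)$ is definite on the $E$-primitive vectors of $X_r$ with $c=-k$.*

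These are the relative hard Lefschetz and Hodge–Riemann theorems of [AHL], applied to the open cone spanned by $E,D$ and the subalgebra generated by $D$.

**Lemma 4.** *Let $M$ and $M'$ be positive. Let $\delta:M\to M'$ and $\mu:M'\to M$ be adjoint maps of weight 1 that commute with $E$ and $D$. If $\mu\delta$ and $\delta\mu$ preserve $\mathcal P$, then so do $\mu$ and $\delta$.*

*Proof.* By (3), the operator $\mu+\delta$ on $M\oplus M'$ induces a self-adjoint map $g:\mathrm{Gr}_c\to\mathrm{Gr}_{c+1}$. It commutes with $E$ and $D$, preserves each $X_r$, and satisfies $g^2=0$. We must show that $g$ vanishes on each $X_r$.

Suppose not. Choose $k$ maximal such that $gy\ne0$ for some $E$-primitive $y\in X_r$ with $c=-k$. We may take $y$ in one of the two summands, so $gy$ lies in the other. Since $E^{k+1}gy=0$, we can write $gy=z+Ez'$. Here $z$ and $z'$ are $E$-primitive with $c=-(k-1)$ and $c=-(k+1)$, and $z=0$ if $k=0$.

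By maximality $gz'=0$. Therefore
$$0=B_r(y,E^kgz')=B_r(gy,E^kz')=B_r(z',E^{k+1}z'),$$
and Theorem A gives $z'=0$. So $z=gy\neq0$ and $k\ge1$. But
$$B_r(z,E^{k-1}z)=B_r(y,E^{k-1}g^2y)=0,$$
which contradicts Theorem A. ∎

**Lemma 5 (Deligne [De]).** *Consider spaces with a finite increasing filtration $\mathcal P$ and an operator $E$ such that $E\mathcal P_c\subseteq\mathcal P_{c+2}$ and $E$ is Lefschetz on $\mathrm{Gr}$. There is an isomorphism $\mathrm{Gr}\,M\cong M$ that is natural for filtered maps commuting with $E$.*

*Proof.* We claim that each $E$-primitive class $\bar y\in\mathrm{Gr}_{-k}$ has a unique lift $y$ with $E^sy\in\mathcal P_{s-1}$ for all $s>k$.

Start with any lift and treat $s=k+1,k+2,\dots$ in turn. At step $s$ we have $E^sy\in\mathcal P_s$. Subtracting a suitable element of $\mathcal P_{-s}$ achieves the condition for $s$ and keeps the earlier ones. Uniqueness follows from the injectivity of $E^s$ on $\mathrm{Gr}_{-s}$.

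Now send $E^j\bar y$ to $E^jy$ for $0\le j\le k$. Naturality follows from uniqueness. ∎

**Lemma 6.** *Let $F$ be a finite decreasing filtration of $M$ such that $\mathrm{gr}_FM$ has character $\sum_sa_s[s]$. Suppose $NF^k\subseteq F^{k+2}$ for all $k$. Then*
$$\operatorname{rank}N^j\le\sum_sa_s\max(s-j,0).$$
*If the induced weight 2 operator $\mathrm{gr}\,N$ is Lefschetz, then $J(N,0)=\sum_sa_s[s]$, and every operator commuting with $N$ preserves $F$.*

*Proof.* Since $N^jF^{1-j}\subseteq F^{j+1}$, the rank is at most $\dim M/F^{1-j}+\dim F^{j+1}$. This equals the stated bound. In the Lefschetz case $(\mathrm{gr}\,N)^j$ already has this rank, so equality holds for every $j$.

Finally, suppose $\theta$ commutes with $N$ and lowers $F$ by at most $j$, where $j>0$. The induced map of weight $-j$ on $\mathrm{gr}_FM$ vanishes by (3), because all strings have centre 0. So $\theta$ lowers $F$ by at most $j-1$. Repeat. ∎

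## 3. A Lie bialgebra of two-coloured trees

Let $G$ be a finite connected multigraph with $d+1$ vertices. Let $\mathcal T(G)$ be spanned by the spanning trees of $G$ whose edges are oriented and coloured white or black, where reversing an edge changes the sign. The weight of a tree is the number of black edges minus the number of white edges.

The form $B$ pairs a tree with its colour-reversed copy, with value 1 when the orientations agree. All other pairings are zero. The operator $E$ sums over the ways to turn one white edge black.

Let $\mathcal T_2(G)$ be the direct sum of the spaces $\mathcal T(G_I)\otimes\mathcal T(G_J)$, over unordered partitions $\{I,J\}$ of the vertices into two sets inducing connected subgraphs. We write its elements as $X\wedge Y=-Y\wedge X$ and give it the product form. Define two maps of weight 1.

- $\mu(X\wedge Y)=[X,Y]$ is the sum of all trees obtained by adding a black edge of $G$ directed from $X$ to $Y$.
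- $\delta\tau=\sum_\epsilon X_\epsilon\wedge Y_\epsilon$, summed over the white edges $\epsilon$ of $\tau$. Here $X_\epsilon$ and $Y_\epsilon$ are the components of $\tau-\epsilon$ containing the tail and the head of $\epsilon$.

An uncoloured edge-cutting cobracket appears in [SW].

The maps $\mu$ and $\delta$ are adjoint, and both commute with $E$. Put $D=\mu\delta$ on $\mathcal T(G)$, and let $D$ act on $\mathcal T_2(G)$ by the Leibniz rule. Every white edge of $[X,Y]$ lies in $X$ or in $Y$, so
$$\delta[X,Y]=\mathrm{ad}_X\,\delta Y-\mathrm{ad}_Y\,\delta X.\tag{4}$$

We also have $\delta D=D\delta$, and hence $D\mu=\mu D$. To check this, fix two white edges of $\tau$. Deleting them leaves three components, and after reorienting we may assume the edges run $X\to Y\to Z$. The two orders of cutting contribute
$$\big([X,Y]\wedge Z+Y\wedge[X,Z]\big)+\big([X,Z]\wedge Y+X\wedge[Y,Z]\big)$$
to $\delta D\tau$. The middle terms cancel, and the rest is the contribution of these two edges to $D\delta\tau$.

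The next proof follows the inductive pattern of [dCM] and [EW].

**Proposition 7.** *For every $s\ge0$, the operator $L=E+sD$ polarises $\mathcal T(G)$ at level $d$.*

*Proof.* For $s=0$, the space is an orthogonal sum, over uncoloured spanning trees, of $d$-th tensor powers of the polarised space $\langle\text{white},\text{black}\rangle$. So the claim holds for $s=0$. For general $s$ we induct on $d$, the case $d=0$ being trivial.

For a non-loop edge $\epsilon$ with a fixed orientation, define $c_\epsilon:\mathcal T(G)\to\mathcal T(G/\epsilon)$ as follows. It contracts $\epsilon$ if $\epsilon$ is a white edge of the tree, and gives 0 otherwise. Its adjoint inserts $\epsilon$ as a black edge. Hence
$$L=\sum_\epsilon c_\epsilon^*c_\epsilon+s\,\delta^*\delta.$$
The map $c_\epsilon$ commutes with $E$ and $D$. Indeed, neither operator creates a white edge, the terms that recolour or cut $\epsilon$ are killed by $c_\epsilon$, and the other terms correspond under contraction.

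Suppose $y$ has weight $-k<0$ and $L^ky=0$. Then $c_\epsilon y$ and $\delta y$ are $L$-primitive of weight $-(k-1)$, and
$$0=B(y,L^ky)=\sum_\epsilon B(c_\epsilon y,L^{k-1}c_\epsilon y)+s\,B(\delta y,L^{k-1}\delta y).$$
By induction, $L$ polarises $\mathcal T(G/\epsilon)$ and $\mathcal T_2(G)$ at level $d-1$. So all nonzero terms on the right have the same sign, and $c_\epsilon y=0$ for every $\epsilon$. Every tree of negative weight has a white edge, and $c_\epsilon$ is injective on the span of the trees in which $\epsilon$ is white. Thus $y=0$.

So $L$ is Lefschetz for all $s\ge0$. Its primitive subspaces therefore vary continuously with $s$, and the forms $B(y,L^ky)$ on them stay nondegenerate. Their signatures are those at $s=0$. ∎

Now let $V$ be a positively graded vector space with finite-dimensional components, and put
$$\mathfrak t=\bigoplus_{N\ge1}\big(\mathcal T(K_N)\otimes V^{\otimes N}\big)_{\mathfrak S_N},$$
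where $K_N$ is the complete graph. This is the space of two-coloured trees with vertices decorated by $V$. The *degree* of a tree is the total degree of its decorations.

We call a positively graded Lie bialgebra *bifree* if it and its graded dual are free Lie algebras. Recall that a positively graded Lie algebra is free if and only if its second homology vanishes.

**Lemma 8.** *$(\mathfrak t,\mu,\delta)$ is a bifree Lie bialgebra.*

*Proof.* Taking $\mathfrak S_N$-coinvariants is exact, so we work on the vertex set $\{1,\dots,N\}$. There $\Lambda^k\mathfrak t$ corresponds to the span of coloured forests $X_1\wedge\dots\wedge X_k$. Identify such a forest, with edges $\epsilon_1,\dots,\epsilon_p$, with
$$\det\big(u_k,\dots,u_1,r(\epsilon_1),\dots,r(\epsilon_p)\big)\;\epsilon_1\wedge\dots\wedge\epsilon_p$$
in the exterior algebra on unoriented coloured edges. Here $u_j\in\mathbb R^N$ is the basis vector of any vertex of $X_j$, and $r(\epsilon)$ is head minus tail. The determinant is $\pm1$.

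Joining $X_1$ to $X_2$ by a new first edge replaces the column $u_1$ by $u_2-u_1$. So the Chevalley–Eilenberg boundary $\partial$ becomes, up to an overall sign, exterior multiplication by the sum of all black edges, with terms containing a cycle discarded. Thus $\partial^2=0$, which is the Jacobi identity.

The complex splits according to the white subforest $\phi$. Each summand is the augmented cochain complex of the independence complex of the graphic matroid of $K_N/\phi$. Matroid complexes are pure and shellable [B], so they have reduced cohomology only in top dimension. Top dimension means $k=1$. Hence the complex is exact at $\Lambda^2\mathfrak t$.

Transposing with respect to $B$ gives the co-Jacobi identity and the dual exactness. Equation (4) is the compatibility axiom. ∎

**Proposition 9.** *There is a bifree Lie bialgebra $\mathfrak p$, finite-dimensional in each degree, with an additional weight grading such that:*

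1. *the bracket $\mu$ and the cobracket $\delta$ have weight 1;*
2. *$D=\mu\delta$ is Lefschetz on each $\mathfrak p_i$;*
3. *$\mathfrak p$ contains $V$ in weight 0, with $\delta V=0$ and $V\cap[\mathfrak p,\mathfrak p]=0$.*

*Proof.* By Proposition 7, the spaces $\mathcal T(K_N)$ and $\mathcal T_2(K_N)$ are positive. We show by induction on $N$ that $\mu$ and $\delta$ preserve $\mathcal P$. The composite $\mu\delta=D$ does so by definition. By (4), $\delta\mu$ is a sum of composites of cobrackets and brackets on smaller vertex sets, so it preserves $\mathcal P$ by induction. Lemma 4 now applies.

Thus $\mathfrak p=\mathrm{Gr}\,\mathfrak t$ is a Lie bialgebra. By Theorem A, Lemma 5 applies to every $(\Lambda^k\mathfrak t)_i$. Both Chevalley–Eilenberg differentials preserve $\mathcal P$ and commute with $E$. So the two complexes of $\mathfrak p$ are isomorphic to those of $\mathfrak t$, and $\mathfrak p$ is bifree.

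Give an element of $\mathrm{Gr}_c$ of old weight $k$ the new weight $k-c$. Then (1) holds. All strings now have centre 0, which gives (2). The one-vertex trees give (3). ∎

## 4. Quantisation

We identify $x\wedge y$ with $x\otimes y-y\otimes x$.

**Theorem B (Etingof–Kazhdan [EK, Theorem 1.2 and §1.4]).** *For a Lie bialgebra $\mathfrak a$, there is a Hopf algebra structure on $\mathrm{Sym}(\mathfrak a)[[h]]$ with the following properties.*

- *Modulo $h$ it is $U(\mathfrak a)$, identified with $\mathrm{Sym}(\mathfrak a)$ by symmetrisation.*
- *On $\mathfrak a$ we have $\Delta-\Delta^{op}\equiv h\delta$ modulo $h^2$.*
- *Each component of the $h^j$-coefficient of the product or coproduct is a universal linear combination of acyclic composites of permutations, brackets and exactly $j$ cobrackets.*

Apply this to $\mathfrak p$. A composite containing $j$ brackets and cobrackets in total has weight $j$, and weights are bounded in each degree. So we may set $h=1$. This gives a graded connected Hopf algebra $Q$ with underlying space $\mathrm{Sym}(\mathfrak p)$.

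Let $F^k$ be the span of the weights at least $k$. Write $O(j)$ for any map that sends each $F^k$ into $F^{k+j}$. Then
$$m=m_0+\tfrac12\{\,,\}+O(2),\qquad\Delta=\Delta_0+\tfrac12\delta+O(2).\tag{5}$$
Here $(m_0,\Delta_0)$ is the usual Hopf structure on $\mathrm{Sym}(\mathfrak p)$, the bracket $\{\,,\}$ is the Poisson bracket, and $\delta$ is extended as a derivation along $\Delta_0$.

To justify (5), note that the terms without cobrackets are those of $U(\mathfrak p)$. A term of $m$ with one cobracket and no bracket vanishes, because its output is symmetrised. The weight 1 term of $\Delta$ is a derivation along $\Delta_0$, because $\Delta$ is multiplicative and $\Delta_0$ is a Poisson map. On $\mathfrak p$ it is a multiple of $\delta$, and hence equals $\frac12\delta$.

**Lemma 10.** *$Q$ is bifree. In degree $i$, the map from the primitives of $Q$ to its indecomposables has rank at least $\dim V_i$.*

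*Proof.* Let $W$ be a bigraded space of free generators of $\mathfrak p$, and let $Q'\subseteq Q$ be the subalgebra it generates. By (5), $\mathrm{gr}_FQ'$ is a Poisson subalgebra of $\mathrm{Sym}(\mathfrak p)$ containing $W$. So $Q'=Q$. Since $Q$ has the Hilbert series of $U(\mathfrak p)$, the free algebra on $W$, it is free. The transpose of $\Delta$ has the same form as $m$ in (5), with $\mathfrak p^*$ in place of $\mathfrak p$. So $Q^*$ is free too.

Choose a basis $(x_j)$ of $V_i$, and extend its dual basis to functionals $\xi_j$ on $\mathfrak p_i$ that kill brackets. The inclusion $\mathbb Rx_j\to\mathfrak p$ and the map $\xi_j:\mathfrak p\to\mathbb Rx_j$ are Lie bialgebra morphisms. By universality they induce Hopf morphisms between $\mathbb R[x_j]$ and $Q$. Hence $x_j$ is primitive, and $\xi_j$ extends to a functional on $Q_i$ that kills decomposables. ∎

The next relation goes back to Drinfeld [Dr]. We extend $D$ to $\mathrm{Sym}(\mathfrak p)$ as a derivation.

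**Lemma 11.** *On $Q$ we have $S^2=1-D+O(3)$.*

*Proof.* The maps $S$ and $S^{-1}$ are the antipodes of $Q$ and $Q^{op}$. Both preserve $F$ and induce the antipode of $\mathrm{Sym}(\mathfrak p)$. Since $S^2$ is an algebra automorphism, the lowest-weight term of $S^2-1$ is a derivation of $m_0$. It is therefore determined by its values on $\mathfrak p$.

On $\mathfrak p$ the reduced coproduct is $\tilde\Delta=\frac12\delta+O(2)$. Subtracting the two antipode axioms gives, on $\mathfrak p$,
$$S-S^{-1}=-(m-m^{op})(S\otimes1)\tilde\Delta-m^{op}\big((S-S^{-1})\otimes1\big)\tilde\Delta.$$
Both terms on the right are $O(2)$. So $S^2-1$ has no term of weight 1, and $S-S^{-1}=O(2)$ on all of $Q$. The second term is then $O(3)$, while the first is $D+O(3)$ by (5). Applying $S$ gives the claim. ∎

## 5. Bifree Hopf algebras are retracts

Let $H$ be bifree, and choose $V$ with $\dim V_i\ge\max(2,\dim H_i)$ for all $i$. The next lemma is a variant of Foissy's isomorphism theorem [F].

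**Lemma 12.** *There are graded Hopf morphisms $\iota:H\to Q$ and $\rho:Q\to H$ with $\rho\iota=1$.*

*Proof.* For $i\geq1$, put
$$A=\operatorname{coker}\big(m\otimes1-1\otimes m:(H_+^{\otimes3})_i\to(H_+^{\otimes2})_i\big),$$
$$Z=\ker\big(\tilde\Delta\otimes1-1\otimes\tilde\Delta:(H_+^{\otimes2})_i\to(H_+^{\otimes3})_i\big).$$
Since $\mathrm{Tor}_2$ of a free algebra vanishes, $m:A\to H_i$ is injective. Dually, $\tilde\Delta:H_i\to Z$ is surjective. By the bialgebra axiom, the composite $\varphi:A\to Z$ depends only on the structure in degrees below $i$, and does so naturally.

Choose any complement $C$ of $\varphi(A)$ in $Z$, and lift it to $H_i$. Then $A\oplus C$ embeds in $H_i$ and maps onto $Z$. So
$$H_i=A\oplus C\oplus U,\qquad\tilde\Delta U=0.$$
The dimension of $U$ is the rank of the map from primitives to indecomposables. The same discussion applies to $Q$.

Suppose $\iota$ and $\rho$ have been constructed in degrees below $i$. They split the map $\varphi_Q$ as the direct sum of $\varphi:A\to Z$ and some $\varphi':A'\to Z'$. Choosing complements separately gives
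$$Q_i=(A\oplus C)\oplus(A'\oplus C')\oplus U_Q.$$
By Lemma 10, $\dim U_Q\ge\dim H_i\ge\dim U$. Define $\iota$ and $\rho$ in degree $i$ by the identity on $A\oplus C$, an embedding $U\to U_Q$ with a left inverse, and $\rho(A'\oplus C')=0$. These maps respect products and coproducts in degree $i$. ∎

Identify $H$ with the image of the idempotent $\theta=\iota\rho$.

**Proposition 13.** *The map $\theta$ preserves $F$, and $\mathrm{gr}_FH=\mathrm{Sym}(\mathfrak g)$ for a bigraded Lie subalgebra $\mathfrak g\subseteq\mathfrak p$. The Lie algebra $\mathfrak g$ is free on generators of weight at most 0. The character of $\mathfrak g_i$ is $b_i(v)$.*

*Proof.* The map $\theta$ commutes with $S^2-1$. By Lemma 11, Proposition 9 and Lemma 6, it preserves $F$.

So $\mathrm{gr}\,\theta$ is an idempotent Hopf endomorphism of $\mathrm{Sym}(\mathfrak p)$. It is induced by an idempotent $\theta_0$ on the space of primitives $\mathfrak p$. By (5), $\theta_0$ preserves the bracket. By Lemma 11, it commutes with $D$. Put $\mathfrak g=\theta_0\mathfrak p$.

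As a retract of $\mathfrak p$, the Lie algebra $\mathfrak g$ has vanishing second homology, so it is free. The operator $D$ is Lefschetz on $\mathfrak g$. An element of positive weight therefore lies in $D\mathfrak p\subseteq[\mathfrak p,\mathfrak p]$, and applying $\theta_0$ puts it in $[\mathfrak g,\mathfrak g]$. So a bigraded space $W$ of free generators has weights at most 0.

Let $g_{i,k}$ be the dimension of $\mathfrak g$ in degree $i$ and weight $k$. The quantity "weight plus one" is additive under the bracket. The Poincaré–Birkhoff–Witt theorem therefore gives
$$\prod_{i,k}(1-t^iv^{k+1})^{g_{i,k}}=1-\sum_{i,k}\dim W_i^k\;t^iv^{k+1}.$$
For $k\ge1$, the coefficient of $t^iv^{k+1}$ on the right is zero. Also $g_{i,k}=g_{i,-k}$ and $\sum_kg_{i,k}=b_i$. These conditions are exactly the recursion (1), so $g_{i,k}=b_{i,k}$. ∎

## 6. Proofs of the theorems

Write $\mathrm{Sym}_\lambda(\mathfrak p)=\mathfrak p_{\lambda_1}\mathfrak p_{\lambda_2}\cdots\subseteq\mathrm{Sym}(\mathfrak p)$, and let $\pi_\lambda$ be the projection onto it. By Proposition 13 and (2), the character of $\mathrm{Sym}_\lambda(\mathfrak g)$ is $\chi_\lambda$.

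### Proof of Theorem 1

**Step 1: expansion by weight.** On $Q_n$, write $T=T_w=T_0+T_1+T_2+\cdots$, where $T_j$ has weight $j$ and is linear in $w$. By (5), $T_0$ acts on $\mathrm{Sym}_\lambda(\mathfrak p)$ as the scalar $\beta_\lambda(w)$.

Again by (5), the weight 1 part of $m\Delta_\alpha$ acts on a monomial by terms of two kinds.

- Distribute the factors into boxes of degrees $\alpha$, and bracket two factors from different boxes.
- Apply $\delta$ to one factor, and distribute the factors so that the two new ones lie in different boxes.

So if $\pi_\nu T_1\pi_\lambda\ne0$, one of $\lambda,\nu$ arises from the other by splitting a part. Moreover, for some $\alpha$ with $w_\alpha\ne0$, some distribution of the finer partition separates the two pieces. The distributions that keep the pieces together correspond to the distributions of the coarser partition. If $w\ge0$, it follows that $\beta_\lambda(w)\ne\beta_\nu(w)$.

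Thus the condition
$$\pi_\nu T_1\pi_\lambda=0\quad\text{whenever }\beta_\lambda(w)=\beta_\nu(w)\tag{6}$$
holds for every $w\ge0$. It also holds when the $\beta_\lambda(w)$ are distinct. Finally, it holds for $\Psi_a$ with $a\ne0,1$, since then $\beta_\lambda=a^{\ell(\lambda)}$.

**Step 2: block diagonalisation.** There is an operator $Y=1+Y_1+Y_2+\cdots$ such that
$$Y^{-1}TY=T_0+N_1+N_2+\cdots,$$
where subscripts denote weights and each $N_j$ commutes with $T_0$. Indeed, in weight $j$ the equation reads $N_j=[T_0,Y_j]+(\text{known terms})$, and $Y_j$ can be chosen to cancel the blocks between different eigenspaces of $T_0$.

Assume (6), and let $\pi$ be the spectral projection onto $\ker(T_0-\beta)$. The equations in weights 1 and 2 give
$$N_1=0,\qquad N_2\pi=\pi\big(T_2+T_1(\beta-T_0)^{-1}T_1\big)\pi.\tag{7}$$
The inverse is taken on the other eigenspaces of $T_0$. Hence $T-\beta$ is $O(2)$ on the generalised $\beta$-eigenspace of $Q_n$, and its associated graded operator is $N_2$.

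The idempotent $\theta$ commutes with $T$ and preserves $F$. So the generalised $\beta$-eigenspace of $H_n$ is a filtered, $T$-stable direct summand of that of $Q_n$. Its associated graded space is $\bigoplus_{\beta_\lambda(w)=\beta}\mathrm{Sym}_\lambda(\mathfrak g)$. Lemma 6 now proves **(b)**. It also shows, under (6), that
$$N_2\text{ is Lefschetz on }\ker(T_0-\beta)\ \Longrightarrow\ J(T|_{H_n},\beta)=\sum_{\beta_\lambda(w)=\beta}\chi_\lambda.\tag{8}$$

**Step 3: the antipode.** Take $T=S$, so that $T_0^2=1$. Squaring gives $Y^{-1}S^2Y=1+2T_0N_2+O(3)$. By Lemma 11, the left side is $1-D+O(3)$. Therefore
$$N_2=-\tfrac12T_0D.\tag{9}$$
This operator preserves each $\mathrm{Sym}_\lambda(\mathfrak p)$ and is Lefschetz on it. By (8), this proves **(c)** for $a=-1$.

**Step 4: generic $w$.** We have $\beta_\lambda^\alpha>0$ exactly when the parts of $\lambda$ can be merged into those of $\alpha$. So the linear forms $\beta_\lambda(w)$ are pairwise distinct. Where their values are distinct, (7) says that $N_2$ acts on $\mathrm{Sym}_\lambda(\mathfrak p)$ as
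$$R_\lambda(w)=\pi_\lambda T_2\pi_\lambda+\sum_{\ell(\nu)=\ell(\lambda)\pm1}\frac{\pi_\lambda T_1\pi_\nu T_1\pi_\lambda}{\beta_\lambda(w)-\beta_\nu(w)}.$$
This is a homogeneous rational function of $w$. At the point $w$ that gives the antipode, its denominators are $\pm2$. Its value there is a diagonal block of (9), so it is Lefschetz.

Hence the determinant of $R_\lambda(w)^k$, as a map from weight $-k$ to weight $k$, is a nonzero homogeneous rational function. Let $f$ be the product of the numerators of these finitely many determinants and of the forms $\beta_\lambda-\beta_\nu$ for $\lambda\neq\nu$. Then (8) proves **(a)**. A nonzero homogeneous polynomial vanishes only on a null subset of the simplex of distributions.

**Step 5: Adams operators.** For $a\notin\{0,\pm1\}$, the eigenspaces of $T_0$ are the spaces $\mathrm{Sym}^\ell(\mathfrak p)_n$. On each of them, (7) is a rational function of $a$ with denominators $a^\ell-a^{\ell\pm1}$. It is regular at $a=-1$, where its value is a diagonal block of (9). So it is Lefschetz for all but finitely many $a$, and (8) applies.

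For $\ell=1$, formula (7) is a universal combination of composites $\mathfrak p\to\mathfrak p$ of two operations. Its coefficients do not depend on $n$, because $\Psi_a$ is a convolution power of the identity. Up to sign, the only such composite is $\mu\delta$. So $N_2=c(a)D$ on every $\mathfrak p_n$, for a scalar $c(a)$.

To find $c(a)$, take independent $x,y\in V_1$, and let $z\in\mathfrak p_2$ be the white edge from $x$ to $y$. The $O(2)$ terms of (5) vanish on $z$ and on $x\otimes y$ for weight reasons. So $\tilde\Delta z=\frac12x\wedge y$, and
$$\Psi_az=az+\tfrac12\tbinom a2[x,y]=az+\tfrac12\tbinom a2Dz.$$
Thus $c(a)=\frac12\binom a2\ne0$. By (8), $J(\Psi_a,a)=\chi_{(n)}=b_n(v)$. This completes **(c)**. ∎

### Proof of Theorem 2

Filter $H$ by the powers of its augmentation ideal $I$. The associated graded Hopf algebra is generated by the primitives $I/I^2$, so it is cocommutative. By Pang's theorem, $T_w$ is diagonalisable on each layer $(I^k/I^{k+1})_n$, $1\le k\le n$.

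Layer $k$ is spanned by products of $k$ homogeneous primitives. On a product of $j$ such primitives whose degrees form $\lambda$, the operator $T_w$ acts as $\beta_\lambda(w)$ modulo products of fewer primitives. So $\beta$ can occur in layer $k$ only if $k\ge\ell$, where $\ell=\min\{\ell(\lambda):\beta_\lambda(w)=\beta\}$.

The generalised $\beta$-eigenspace therefore has at most $n+1-\ell$ nonzero layers, and $T_w-\beta$ vanishes on each. This proves the bound.

Now let $H$ be bifree. By Proposition 13, a bracket of $j$ generators of $\mathfrak g$ has weight at most $j-1$. The space $\mathfrak g_1$ has dimension $\dim H_1$, and it has weight 0 by symmetry. So $\mathfrak g_i$ has weights at most $i-1$, and its part of weight $i-1$ is the degree $i$ part of the free Lie algebra on $\mathfrak g_1$.

If $\dim H_1\ge2$, that part is nonzero for every $i$. The top power of $v$ in $\chi_\lambda$ is then $v^{n-\ell(\lambda)}$. Theorem 1(a) gives a block of size $n+1-\ell(\lambda)$. ∎

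### Proof of Corollary 3

The number $d_n$ is the largest size of a Jordan block of $S$ on $H_n$. By Theorem 1(c), it is one more than the top weight of $\mathrm{Sym}(\mathfrak g)_n$. If $\dim H_1\ge2$, we have just seen that this weight is $n-1$.

Suppose $\dim H_1=1$, $\dim H_2\ge2$ and $n\ge2$. Weight $n-1$ does not occur, because the free Lie algebra on $\mathfrak g_1$ is abelian. The space $\mathfrak g_2$ is nonzero and consists of generators, so it has weight 0 by symmetry. For nonzero $x\in\mathfrak g_1$ and $y\in\mathfrak g_2$, the element $(\mathrm{ad}\,x)^{n-2}y$ has weight $n-2$, and it is nonzero by freeness. Hence $d_n=n-1$. ∎
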